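# String topology on the harmonic compactification of moduli space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drummond-Cole, Poirier and Rounds constructed chain-level string topology operations parametrized by a space of string diagrams. We prove their conjectures that this space models the moduli space of Riemann surfaces and that its orientation cover is trivial. With real coefficients, we then extend their operations to the harmonic compactification of moduli space, for every closed oriented manifold of dimension at least two. The extension respects gluing in all degrees and contains the Goresky–Hingston coproduct. It also gives a vanishing theorem well beyond the stable range.

## 1. Introduction

Let $M$ be a closed connected oriented Riemannian $d$-manifold, and let $LM$ be its free loop space. A *cobordism* $\Sigma$ is a compact oriented surface with $k$ incoming and $\ell$ outgoing boundary circles, ordered and parametrized, such that every component has circles of both kinds. Put $n=-\chi(\Sigma)$.

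Write $\mathcal M(\Sigma)$ for the moduli space of $\Sigma$ and $\mathrm{Sul}(\Sigma)$ for its space of Sullivan diagrams. The latter is homeomorphic to a deformation retract of Bödigheimer's harmonic compactification of $\mathcal M(\Sigma)$ [EK].

### Previous results

The main theorem of [DPR] gives, for connected $\Sigma$, chain maps of degree $-nd$
$$\mathcal{ST}:C_*(\mathcal{SD}(\Sigma))\otimes C_*(LM)^{\otimes k}\longrightarrow C_*(LM)^{\otimes \ell}$$
which recover the Chas–Sullivan and Cohen–Godin operations. For $n>0$, the space $\mathcal{SD}$ is a double cover of a finite complex $\mathcal{SD}^u$ of string diagrams. The authors conjecture that $\mathcal{SD}^u\simeq\mathcal M$ and that the cover is trivial. They leave gluing untreated, and they state the extension to a compactification as a goal. The first conjecture is also recorded as open in [EK].

The strongest related results that I know are the following.

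* **Open moduli space.** Godin [Go] constructed operations from its homology. Bianchi [Bi] constructed a fully coherent field theory for oriented Poincaré duality spaces over any $E_\infty$-ring. His theory is parametrized by uncompactified spaces of graph cobordisms, and he notes that it cannot recover the Goresky–Hingston coproduct in general.
* **Compactification, algebraically.** Sullivan diagrams act on Hochschild complexes of Frobenius algebras [TZ, Ka, WW]. This applies to $LM$ in characteristic zero when $M$ is simply connected.
* **Compactification, geometrically.** Sullivan outlined such a theory [Su], and an announcement by Hingston and Wahl is reported in [DPR]. Poirier and Rounds [PR] state an action of $H_*(\mathrm{Sul})$, based on chain homotopies between individual slide-equivalent cells. They prove gluing only for $H_0$, and they leave open the comparison with higher moduli space operations.
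* **Vanishing.** Tamanoi [Ta] showed that Godin's operations vanish on stabilized classes. This covers all classes in the Harer stable range, that is, in degrees up to about $2g/3$ in genus $g$.

### New results

**Theorem A.** *Let $\Sigma$ be connected.*

1. *The natural map from $\mathcal{SD}^u(\Sigma)$ to the space of metric admissible fat graphs is a homotopy equivalence. Hence $\mathcal{SD}^u(\Sigma)\simeq\mathcal M(\Sigma)$.*
2. *For $n>0$, the double cover $\mathcal{SD}(\Sigma)\to\mathcal{SD}^u(\Sigma)$ is trivial.*

Thus, over any coefficient ring, the operations of [DPR] are parametrized by moduli space. We restrict $\mathcal{ST}$ to one sheet, and write $q:\mathcal{SD}^u\to\mathrm{Sul}$ for the natural map.

**Theorem B.** *Let $d\ge2$ and take real coefficients. For every cobordism $\Sigma$ there is a chain map of degree $-nd$*
$$\overline{\mathcal{ST}}_\Sigma:C_*(\mathrm{Sul}(\Sigma))\otimes C_*(LM)^{\otimes k}\longrightarrow C_*(LM)^{\otimes \ell}$$
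*with the following properties, each holding up to chain homotopy and sign.*

1. **Extension.** *For connected $\Sigma$, we have $\overline{\mathcal{ST}}_\Sigma\circ(q_*\otimes1)\simeq\pm\mathcal{ST}$.*
2. **Gluing.** *If $\mu:\mathrm{Sul}(\Sigma_2)\times \mathrm{Sul}(\Sigma_1)\to\mathrm{Sul}(\Sigma_2\circ\Sigma_1)$ is the gluing map, then*
$$\overline{\mathcal{ST}}_{\Sigma_2\circ\Sigma_1}\circ(\mu_*\otimes1)\simeq\pm\,\overline{\mathcal{ST}}_{\Sigma_2}\circ(1\otimes\overline{\mathcal{ST}}_{\Sigma_1}).$$
*The operations also respect disjoint unions, identities and relabelling.*
3. **Coproduct.** *The operations pass to chains relative to diagrams with an output of length zero, and to tuples containing a constant loop. The Goresky–Hingston coproduct is one of these relative operations.*

The signs depend only on $d$, the topological types and the degrees. So $H_*(LM;\mathbb R)$ is an algebra over the degree-shifted homology prop of the harmonic compactification, with no assumption on $\pi_1M$.

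**Corollary C.** *Let $d\ge2$, and let $\Sigma$ be connected of genus $g$. Every class in $H_j(\mathrm{Sul}(\Sigma);\mathbb R)$ acts as zero if*
$$j<2g+\ell-2\quad(d\text{ even}),\qquad j<2g+\ell-1\quad(d\text{ odd}).$$
*The same holds for the action of $H_j(\mathcal M(\Sigma);\mathbb Q)$ by the operations of [DPR].*

I do not claim higher coherence of the gluing homotopies, an integral version of Theorem B, or a comparison with [Go] and [Bi].

### Method

Theorem A rests on reading the "deviations" of [DPR, Appendix A] as a Markov chain on the whole graph. A related model of moduli space by acyclically directed ribbon graphs appears in [KTV].

The difficulty in Theorem B is that the number of independent intersection conditions drops on degenerate diagrams, and a Sullivan diagram remembers only the rank of the excess. We construct Thom forms that depend on the excess only through its rank. We use the classical fact that the metric connection associated to a flat bundle has identically zero Pontryagin forms (see [BL]). We patch such connections along flags, in the spirit of [GP].

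## 2. Preliminaries

### Admissible graphs

An *admissible graph* for $\Sigma$ is a fat graph $\Gamma$ thickening to $\Sigma$, with no bivalent vertices and with one labelled leaf in each boundary cycle. Its incoming boundary cycles, apart from their leaves, must be disjoint embedded circles. Let $Q$ be their union. Admissible graphs have no nontrivial automorphisms.

An edge which is neither in $Q$ nor a leaf edge is a *ghost edge*. A vertex which is neither in $Q$ nor a leaf is *free*.

Let $\mathcal A(\Gamma)$ be the convex set of lengths in $[0,1]$ on the non-leaf edges such that each circle has length one and the ghost edges of length zero form a forest in $\Gamma/Q$. Collapsing edges of length zero glues these sets into the space $\mathcal A$ of metric admissible fat graphs. We use two known results.

**(G1)** [Go, E, EK] The nerve of the category of admissible graphs and collapses includes into $\mathcal A$ as a homotopy equivalence, and $\mathcal A\simeq\mathcal M(\Sigma)$. By convexity, $\operatorname{hocolim}_\Gamma\mathcal A(\Gamma)\to\mathcal A$ is then a homotopy equivalence.

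**(G2)** [EK] The space $\mathrm{Sul}(\Sigma)$ is the quotient of $\mathcal A$ obtained by forgetting ghost lengths and allowing slides along ghost edges. It is a finite cell complex. Its cells are products of simplices, with the lengths of the edges of $Q$ as coordinates.

A diffeomorphism fixing $\partial\Sigma$ acts with determinant one on $H^1(\Sigma,\partial_{\rm in}\Sigma;\mathbb R)$. Indeed, this space has an invariant filtration in which one quotient is the symplectic $H^1$ of the capped surface and the others come from the boundary. Fix an orientation of it. This orients every $H^1(\Gamma,Q;\mathbb R)$, compatibly with collapses.

**Lemma 1.** *Let $f:B'\to B$ be a map of finite complexes whose point preimages are contractible finite complexes. For any space $X$, the map $f\times1_X$ is a weak equivalence over every open subset of $B\times X$.*

*Proof.* Smale's Vietoris theorem [Sm] gives the claim over products of open sets. These form a basis, so McCord's local criterion for weak equivalences [Mc, Theorem 6] applies. ∎

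### Classes with support

For a closed subset $Z$ of a metrizable ANR $W$, write $H_Z^*(W)=H^*(W,W\setminus Z;\mathbb R)$. A map $f:Z\to W'$ to an ANR extends to a map $\tilde f$ on a neighbourhood $U$. After shrinking $U$, any two extensions are homotopic rel $Z$. Recall that $LM$ is an ANR.

A cocycle representing $\alpha\in H^m_Z(W)$ therefore defines a chain map
$$\operatorname{Op}(\alpha,f):C_*(W)\to C_*(W,W\setminus Z)\to C_*(U,U\setminus Z)\xrightarrow{\ \alpha\cap\ }C_{*-m}(U)\xrightarrow{\tilde f_*}C_{*-m}(W').$$
The second arrow is the subdivision inverse to excision. The chain homotopy class depends only on $\alpha$ and the homotopy class of $f$.

For $\beta\in H^*_{Z'}(W')$, define
$$\alpha\cdot f^*\beta=\alpha\cup\tilde f^*\beta\in H^*_{f^{-1}Z'}(U)=H^*_{f^{-1}Z'}(W).$$
This product is natural and independent of $\tilde f$. For $f':Z'\to W''$, the projection formula for cap products gives
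$$\operatorname{Op}(\beta,f')\circ\operatorname{Op}(\alpha,f)\simeq\pm\operatorname{Op}(\alpha\cdot f^*\beta,\ f'f).\tag{1}$$

## 3. Proof of Theorem A

We recall the definition of string diagrams from [DPR, §§1–2]. For a half-edge $h$ of a metric tree $T$, let $T_h$ consist of the edge of $h$ and everything beyond it. Let $l(h)$ count the leaves of $T$ in $T_h$, excluding the source of $h$.

The tree is *short-branched* if its length is one less than its number of leaves, and $\operatorname{length}(T_h)\le l(h)$ whenever the source of $h$ has valence at least three. In case of equality, $T_h$ is *prunable*.

A *string diagram* is an admissible graph with edge lengths, with circles of length one, whose ghost edges are partitioned into short-branched trees. The trees can be ordered so that each is attached along its leaves to $Q$ and to internal vertices of earlier trees. Every free vertex is internal to exactly one tree.

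The space $\mathcal{SD}^u$ is obtained by two identifications. One collapses an edge of length zero. The other, *pruning*, replaces $T$ by a prunable branch $T_h$ and the complementary tree $T^h$.

### Flows

Write $\bar h$ for the half-edge opposite to $h$. A *flow* on $\Gamma$ is a function $p\ge0$ on ghost half-edges such that:

* **(F1)** $p$ vanishes on half-edges with source in $Q$, and sums to $1$ at each free vertex.
* **(F2)** $\lambda_p(e):=1-p(h)-p(\bar h)\ge0$ for each ghost edge $e=\{h,\bar h\}$.
* **(F3)** There is no *positive* embedded oriented cycle. Here a path is positive if $p>0$ on the initial half of each of its edges.

Condition (F3) also excludes positive closed paths with no repeated edge. Let $\mathrm{Fl}(\Gamma)$ be the space of flows.

**Lemma 2.**

1. *A flow is determined by $\lambda_p$.*
2. *The edges with $\lambda_p=0$ form a forest in $\Gamma/Q$.*
3. *If the ghost edge $e$ is not a loop in $\Gamma/Q$, restriction identifies $\{p:\lambda_p(e)=0\}$ with $\mathrm{Fl}(\Gamma/e)$.*
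4. *$\mathrm{Fl}(\Gamma)$ is a contractible compact polyhedron.*

*Proof.* (1) Suppose $\lambda_p=\lambda_{p'}$. Then $c=p-p'$ satisfies $c(\bar h)=-c(h)$ and sums to zero at every vertex. If $c\ne0$, there is an embedded oriented cycle on which $c>0$. This contradicts (F3) for $p$.

(2) Suppose $h_1,\dots,h_m$ is an embedded cycle of length zero in $\Gamma/Q$. Its $2m$ half-edges have total mass $m$. By (F1), all its $m$ vertices are free and all their mass lies on the cycle. Thus
$$p(h_{i+1})=1-p(\bar h_i)=p(h_i).$$
One of the two orientations of the cycle is then positive, contradicting (F3).

(3) Let $h$ run from $u$ to $v$ along $e$. Suppose first that both ends are free, and let $m_u,m_v$ be the masses on the other half-edges at $u,v$. For a flow with $\lambda_p(e)=0$ we have
$$m_u+m_v=1,\qquad p(h)=m_v,\qquad p(\bar h)=m_u.$$
Conversely, these formulas extend a flow on $\Gamma/e$ to a function satisfying (F1) and (F2).

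A positive cycle in $\Gamma$ gives a positive closed path without repeated edges in $\Gamma/e$. A positive cycle in $\Gamma/e$ entering at $u$ and leaving from $v$ forces $p(h)=m_v>0$, so it lifts to a positive cycle. The other cases are symmetric or immediate. So (F3) is preserved in both directions.

If $u\in Q$, then $\lambda_p(e)=0$ says that all the mass at $v$ lies on $e$. No positive cycle meets $u$ or $v$, and the claim follows.

(4) Condition (F3) depends only on the support of $p$ and passes to smaller supports. So $\mathrm{Fl}(\Gamma)$ is a union of faces of a polytope.

Order the free vertices $v_1,\dots,v_m$ so that each $v_i$ has a half-edge $h_i$ leading to $Q$ or to an earlier vertex. Put
$$\mathrm{Fl}_i=\{p:p(h_1)=\dots=p(h_i)=1\}.$$
Then $\mathrm{Fl}_m$ is a point. On $\mathrm{Fl}_{i-1}$, move the mass at $v_i$ linearly onto $h_i$. Only $p(h_i)$ increases, and $p(\bar h_i)=0$, so (F2) is preserved. A positive path starting with $h_i$ visits vertices of decreasing index until it reaches $Q$, so (F3) is preserved. Hence $\mathrm{Fl}_{i-1}$ deformation retracts onto $\mathrm{Fl}_i$. ∎

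Let $Y(\Gamma)\subset\mathcal A(\Gamma)$ consist of the metrics whose ghost lengths are $\lambda_p$ for some flow $p$. It is the product of $\mathrm{Fl}(\Gamma)$ with the simplices of circle lengths, so it is contractible. By Lemma 2(3),
$$Y(\Gamma)\cap\mathcal A(\Gamma/e)=Y(\Gamma/e).$$
This also holds when $e$ is a circle edge, since collapsing one does not affect flows.

**Lemma 3.** *The map $\mathcal{SD}^u\to\mathcal A$ is a homeomorphism onto the union of the images of the $Y(\Gamma)$.*

*Proof.* On a short-branched tree put
$$p(h)=l(h)-\operatorname{length}(T_h).\tag{2}$$
The condition on total length shows that $p$ vanishes at leaves and sums to $1$ at internal vertices, and that $\lambda_p$ is the given length function.

At vertices of valence at least three, $p(h)\ge0$, with equality exactly when $T_h$ is prunable. If $h$ continues a half-edge $h'$ of an edge $e'$ through a bivalent vertex, then $p(h)=p(h')+\lambda_p(e')$. Thus $p\ge0$ everywhere.

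Combining these functions over the trees of a string diagram gives (F1) and (F2). A positive path can leave a tree only for an earlier tree or for $Q$, which gives (F3). So the image lies in the stated union.

Every point of $\mathcal{SD}^u$ has a representative with no non-leaf edge of length zero and no prunable branch. For this representative, the formulas above show that $p$ vanishes exactly on the leaf half-edges of the trees. The trees are therefore determined by $p$, and $p$ is determined by the metric. This proves injectivity.

Conversely, take a metric in $Y(\Gamma)$ with flow $p$. After collapsing, we may assume that all lengths are positive. Then $p<1$, so each free vertex has at least two positive half-edges. Detach every half-edge with $p(h)=0$ from its source, making it a leaf. In each resulting component of ghost edges, all internal half-edges are positive. By (F3) the component is a tree.

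Summing (F1) and (F2) over $T_h$ gives (2), so these trees are short-branched. Suppose there were a cycle of distinct trees, each with a leaf attached to an internal vertex of the next. The paths from these internal vertices to these leaves would form a positive closed path without repeated edges. Hence the trees admit an attaching order, and we have a string diagram.

Finally, $\mathcal{SD}^u$ is compact and $\mathcal A$ is Hausdorff. ∎

*Proof of Theorem A(1).* Consider the commutative square
$$\begin{array}{ccc}\operatorname{hocolim}_\Gamma Y(\Gamma)&\longrightarrow&\operatorname{hocolim}_\Gamma\mathcal A(\Gamma)\\ \downarrow&&\downarrow\\ \mathcal{SD}^u&\longrightarrow&\mathcal A.\end{array}$$
The top map is an equivalence because all $Y(\Gamma)$ and $\mathcal A(\Gamma)$ are contractible. The right map is an equivalence by (G1).

The preimage of a point under the left map is the nerve of the finite category of metric graphs representing that point. This category has a terminal object, the representative with no edge of length zero. So the left map is an equivalence by Lemma 1. ∎

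### The orientation cover

The straightening map of [DPR, Proposition 3.1 and Appendix A] extends real values $x$ on the leaves of a short-branched tree $T$ to a function $f_T(x)$ on $T$. Its values are convex combinations of the values of $x$, with coefficients continuous in the edge lengths. It is compatible with collapses. For a pruning at a vertex $w$, it restricts to $f_{T^h}$ on $T^h$. On $T_h$ it restricts to $f_{T_h}$, where the new leaf $w$ is given the value $f_{T^h}(x)(w)$.

For a string diagram $b$, let $\mathcal T$ be its set of trees and $\mathcal L$ the set of all their leaves. Embed $\mathbb R^{\mathcal T}$ in $\mathbb R^{\mathcal L}$ by the indicator functions $1_T$. Taking the coboundary of $f_T(x)$ on the edges of each tree defines
$$\theta_b:\mathbb R^{\mathcal L}/\mathbb R^{\mathcal T}\longrightarrow H^1(\Gamma,Q;\mathbb R).\tag{3}$$
This map is block triangular for the attaching order. Its diagonal blocks are the connecting isomorphisms of the pairs $(T,\text{leaves of }T)$, so it is an isomorphism. It is compatible with collapses, and with prunings through
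$$\iota:\mathbb R^{\mathcal L}\to\mathbb R^{\{w\}\sqcup\mathcal L},\qquad x\mapsto(f_{T^h}(x)(w),x).\tag{4}$$

*Proof of Theorem A(2).* An orientation of $b$ in [DPR] is a pair of orderings of $\mathcal T$ and $\mathcal L$, modulo pairs of permutations of equal sign. Given one, orient $\mathbb R^{\mathcal L}/\mathbb R^{\mathcal T}$ so that the vectors $1_T$, followed by a positive basis, have determinant of sign $(-1)^{|\mathcal T|}$.

The attaching maps are generated by prunings and by collapses that leave $\mathcal T$ and $\mathcal L$ unchanged. A pruning replaces the ordering $(T,\dots)$ by $(T^h,T_h,\dots)$ and puts $w$ first among the leaves.

Now $\iota(1_T)=1_{T^h}+1_{T_h}$. The functional $x_w-f_{T^h}(x)(w)$ vanishes on the image of $\iota$ and equals $1$ on $1_{T_h}$. Thus the ordering $(T_h,T^h,\dots)$ would preserve the determinant, and the prescribed ordering changes its sign. Since $|\mathcal T|$ increases by one, $\iota$ preserves our orientations.

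Hence (3) identifies $\mathcal{SD}\to\mathcal{SD}^u$ with the orientation cover of the local system $H^1(\Gamma,Q;\mathbb R)$. This local system was oriented in §2. ∎

## 4. A Thom class with excess

From now on $d\ge2$ and coefficients are real. Let $e$ be the Euler form of the Levi-Civita connection of $M$. Then $e^2=0$, and $e=0$ if $d$ is odd. We set $e^0=1$.

### Connections

Let $V$ be a finite-dimensional real vector space with a smooth family of inner products, parametrized by a manifold with corners $N$. Let $F_1,\dots,F_m\subset V$ be fixed subspaces whose orthogonal projections $\Pi_a$ commute. Let $s_1,\dots,s_m:N\to[0,1]$ be smooth.

Locally choose an orthonormal frame $\epsilon_i$ of common eigenvectors of the $\Pi_a$. Write $d\epsilon_j=\sum_i\epsilon_i\alpha_{ij}$, and put
$$\beta_{ij}=\alpha_{ij}\prod_{a:\ \epsilon_i\in F_a,\ \epsilon_j\notin F_a}s_a.$$

**Lemma 4.** *The matrix $\frac12(\beta-\beta^{\mathsf T})$ defines a metric connection $\nabla$ on $N\times V$, independent of the frame, with the following properties.*

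1. *A pair $(F_a,s_a)$ may be omitted if $s_a=1$ or $F_a=V$. Two pairs $(F,s),(F,s')$ may be replaced by $(F,ss')$. The construction respects fixed orthogonal direct sum decompositions compatible with the $F_a$.*
2. *If $s_a\equiv0$, then $\nabla$ is the direct sum of the connections given by the same construction on $F_a$ and on $F_a^\perp\cong V/F_a$.*
3. *All Pontryagin forms of $\nabla$ of positive degree vanish identically.*

*Proof.* Since $F_a$ is fixed, $\alpha_{ij}=0$ whenever $\epsilon_j\in F_a$ and $\epsilon_i\notin F_a$. The corresponding diagonal blocks of $\alpha$ describe the trivial connections on $F_a$ and $V/F_a$. Statements (1) and (2) follow from the formula.

Suppose all $s_a>0$, and put $C=\prod_a(\Pi_a+s_a^{-1}(1-\Pi_a))$. The flat connection $D=C\circ d\circ C^{-1}$ has matrix $\beta$ plus a diagonal matrix. So $\nabla$ is the average of $D$ and its adjoint, and is independent of the frame.

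Write $D=\nabla+\vartheta$ with $\vartheta$ symmetric. The skew part of the equation $D^2=0$ says that the curvature of $\nabla$ is $R=-\vartheta\wedge\vartheta$. For $r\ge1$, graded cyclicity of the trace gives
$$\operatorname{tr}R^r=\pm\operatorname{tr}\vartheta^{2r}=0.$$
This proves (3). In general, replace $s_a$ by $s_a+\varepsilon$ and let $\varepsilon\to0$. The connection matrix is polynomial in the $s_a$, so both conclusions persist. ∎

**Lemma 5.** *Let $W\to N$ be a rank $r$ bundle with a metric connection whose Pontryagin forms of positive degree vanish identically. Then the Euler form of $W\otimes TM$ on $N\times M$ is $e^r$. For odd $d$, either local orientation of $W$ may be used.*

*Proof.* For even $d$, the Pfaffian of the tensor product is invariant under $O(r)\times SO(d)$. It is therefore a polynomial in the Pontryagin forms of $W$, with characteristic forms of $TM$ as coefficients. Its constant term is $e^r$.

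Let $d=2m+1$ and $r>0$. If $r$ is odd, the tensor product has odd rank and zero Euler form. If $r$ is even, the Pfaffian in Chern roots $x_a$ of $TM$ and $y_b$ of $W$ is
$$\pm\prod_b y_b\prod_{a,b}(x_a^2-y_b^2).$$
Setting the Pontryagin forms of $W$ equal to zero leaves $\pm\operatorname{Eul}(W)\,p_m(TM)^{r/2}$. But $p_m(TM)$ is a form on $M$ of degree $2d-2>d$, so it vanishes. ∎

We use the Mathai–Quillen Thom form $\operatorname{MQ}(E)$ of an oriented Euclidean bundle with connection [MQ]. It is closed, natural, rapidly decreasing along the fibres, and multiplicative under direct sums. It restricts to the Euler form on the zero section.

### Linear systems

A *block space* $A$ of weight $n$ consists of a finite set $I$, vector spaces $V_i$, and integers $n_i\ge\dim V_i$ with $\sum_{i\in I} n_i=n$. The *defect* of the block $i$ is $n_i-\dim V_i$. We call $A$ *full* if all defects are zero. Put $V=\bigoplus V_i$.

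A morphism $A\to A'$ consists of a map $\pi:I'\to I$ with $n_i=\sum_{\pi j=i}n'_j$, together with linear injections $V_i\to\bigoplus_{\pi j=i}V'_j$. The vector bundle
$$E(A)=\prod_{i\in I}(V_i\otimes TM)\longrightarrow M^I$$
is functorial, and morphisms induce fibrewise injective maps.

A *system* on a finite poset $P$ is a functor $\sigma\mapsto A_\sigma$ to block spaces of weight $n$, with compatible orientations of $V_\sigma$ whenever $A_\sigma$ is full. These orient $E(A_\sigma)$ for full $A_\sigma$. For even $d$, every $E(A_\sigma)$ is canonically oriented. Morphisms of systems must preserve orientations wherever the source is full.

Vertical bars denote homotopy colimits over $P$. Thus $|E(A)|$ is glued from the pieces $\Delta^c\times E(A_{\min c})$, where $c$ runs over chains in $P$. All structure maps are proper, so this is a locally compact ANR. Denote its zero section by $\mathbf 0$.

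**Proposition 6.** *Every system has a class $u(A)\in H^{nd}_{\mathbf 0}(|E(A)|)$ with the following properties.*

* **(N)** *It is natural for maps of posets and for morphisms of systems.*
* **(T)** *If every $A_\sigma$ is full, it is the Thom class of the vector bundle $|E(A)|$.*
* **(V)** *It is zero if every $A_\sigma$ has a block of defect at least two. For odd $d$, defect at least one suffices.*
* **(W)** *Let $A',A,A''$ be systems with the same index sets, with $n_i=n_i'+n_i''$, and with natural exact sequences $0\to V_i'\to V_i\to V_i''\to0$. Suppose that $V$ is oriented as $V''\oplus V'$ where $A$ is full. Then*
$$u(A)=u(A'')\cdot u(A').$$
*Here $u(A'')$ is pulled back to a class on $|E(A)|$ supported on $|E(A')|$, and the product is that of §2.*

*Reversing all orientations multiplies $u(A)$ by $(-1)^d$.*

*Proof.* We construct closed forms on the pieces $\Delta^c\times E(A_{\min c})$ which are compatible along faces and rapidly decreasing in the fibres. Such a family represents a class in $H^*_{\mathbf 0}(|E(A)|)$, naturally and multiplicatively. This follows from the simplicial de Rham theorem [Du], since rapidly decreasing forms compute cohomology with compact vertical support [MQ]. On $|P|$, "smooth" means smooth on each closed simplex.

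*Step 1: choices.* Let $\tau_j$ be the sum of the barycentric coordinates $t_\sigma$ with $\dim V_\sigma=j$. Over $\{\tau_j>0\}\subset|P|$, these spaces $V_\sigma$ form a flat bundle $V^j$. At a point $t$, the spaces $V^j$ which are defined form a flag. This flag decomposes into blocks indexed by $I_{\min\operatorname{supp}t}$.

Choose the following data.

(a) Smooth functions $s_j:|P|\to[0,1]$ with $\operatorname{supp}(1-s_j)\subset\{\tau_j>0\}$, such that the interiors $U_j$ of the sets $s_j^{-1}(0)$ cover $|P|$.

(b) Smooth inner products on $V^j$ near $\operatorname{supp}(1-s_j)$, for which the flag inclusions are isometric and the blocks are orthogonal.

For (a), take suitable cutoff functions of $\tau_j$. The data (b) exist over the sets $\{\tau_j>\varepsilon\}$ for every $\varepsilon>0$. Indeed, near a given point, take a constant inner product with orthogonal blocks on the largest member of the flag. At nearby points the block decomposition can only become coarser, and no new index $j$ has $\tau_j>\varepsilon$. The conditions are convex, so a partition of unity patches these local choices.

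*Step 2: the form.* On $\Delta^c\cap U_j$, apply Lemma 4 to $V^j$ and the pairs $(V^{j'},s_{j'})$ for the dimensions $j'<j$ occurring in $c$. The connection preserves the blocks $V_i^j$, for $i\in I_{\min c}$. Tensoring with the Levi-Civita connections gives a metric connection on
$$E^j=\prod_i(V_i^j\otimes TM)\quad\text{over}\quad(\Delta^c\cap U_j)\times M^{I_{\min c}}.$$
Let $e_i$ be the pullback of $e$ from the $i$th factor. Define
$$\omega^j=\operatorname{MQ}(E^j)\wedge\prod_i e_i^{\,n_i-\dim V^j_i},\tag{5}$$
and restrict this form to the subbundle $E(A_{\min c})$. If $d$ is odd and $j<n$, the form is zero, so no orientation is needed.

On $U_j\cap U_{j'}$ with $j<j'$, Lemma 4 splits $V_i^{j'}=V_i^j\oplus W_i$ as bundles with connection, and the Pontryagin forms of each $W_i$ vanish. Lemma 5 gives
$$\operatorname{MQ}(E^{j'})\big|_{E^j}=\operatorname{MQ}(E^j)\wedge\prod_i e_i^{\dim W_i}.$$
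So the forms (5) agree on overlaps. They are compatible along faces by Lemma 4(1), because defects add when blocks merge. They define $u(A)$.

*Step 3: independence of choices.* The construction allows an additional interval parameter, so homotopic data give the same class. For fixed $s$, the inner products form a convex set. Two choices $s,s'$ are each joined linearly to $(s_js_j')_j$. Along these paths we may use inner products defined on $\{\tau_j>\varepsilon\}$ for sufficiently small $\varepsilon$.

*Step 4: (N), (T) and (V).* The data pull back along maps of posets, which proves the first part of (N). A morphism $A\to A'$ is a system on $P\times\{0<1\}$. In its homotopy colimit, the inclusion of $|E(A)|$ is homotopic to the map through $|E(A')|$. The homotopy preserves complements of zero sections, which proves the second part. Properties (T) and (V), and the statement about reversing orientations, follow from (5).

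*Step 5: (W).* For $z\in[0,1]$, put
$$V^{(z)}=(V\oplus V')/\{(v,-zv):v\in V'\}.$$
These are natural extensions of $V''$ by $V'$, equal to $V$ at $z=1$ and to $V''\oplus V'$ at $z=0$. They give a diagram $\mathcal E$ of vector bundles over $[0,1]\times M^I$. The product $u(A'')\cdot u(A')$ is defined on all of $|\mathcal E|$.

Write $V'^j$ and $V''^j$ for the subspace and quotient associated to $V^j$. The structure maps of $A''$ are injective, so $V'^j=V^j\cap V'^{j'}$ for $j<j'$. Locally we can therefore choose block-preserving retractions $\kappa:V^j\to V'^j$ compatible with the flag. They patch as in Step 1. Choose inner products as in (b) on $V'^j$ and $V''^j$, and give $V^j\cong V''^j\oplus V'^j$ their orthogonal sum. The projection onto $V'^j$ then commutes with the flag projections.

The map $(v,v')\mapsto(\bar v,\ z\kappa v+v')$ identifies $(V^j)^{(z)}$ with $V''^j\oplus V'^j\cong V^j$, compatibly with the flag. Repeat Step 2 with the additional pair $(V'^j,z)$ in Lemma 4. This gives a closed form on $|\mathcal E|$ which represents $u(A)$ at $z=1$.

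At $z=0$ the connection splits, by Lemma 4(2). The form is then the wedge product of forms (5) for $A''$ and $A'$. Their cutoff functions are obtained by multiplying those $s_j$ which belong to the same quotient or subspace, as in Lemma 4(1).

Our two classes on $|\mathcal E|$ thus agree at $z=0$. Restriction to $z=0$ is an isomorphism on cohomology with support in $\mathbf 0$, since this holds for each object of $P$. Hence they agree at $z=1$. ∎

### Diagonals

A *weighted partition* $a$ is a surjection of finite sets $S\to I$, with fibres $S_i$ and integers $n_i\ge|S_i|-1$. Its *linearization* is the block space with $V_i=\mathbb R^{S_i}/\mathbb R$. The associated bundle $E(a)$ is the normal bundle of the diagonal $M^I\subset M^S$.

A map $f:S'\to S$ pushes a weighted partition $a'$ of $S'$ forward to one of $S$. The blocks of $f_*a'$ are generated by the images of the blocks of $a'$, and weights are added. We regard $f$ as a morphism $f_*a'\to a'$.

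This induces a morphism of linearizations, because a function constant on the image of each block is constant on each generated block. It also induces $M^S\to M^{S'}$, under which the preimage of $M^{I'}$ is $M^I$. Systems of weighted partitions are defined as before, with orientations on the full linearizations.

We use the deformation to the normal cone of a closed submanifold $Z\subset N$ [KS, §4.1]:
$$D(N,Z)=(\nu_Z\times\{0\})\sqcup(N\times(0,1]).$$
It is a smooth manifold containing $Z\times[0,1]$, and it is functorial for smooth maps of pairs. By the Thom isomorphism, restriction to either end is an isomorphism on cohomology with support in $Z\times[0,1]$.

For a system of weighted partitions, the class of Proposition 6 therefore extends uniquely to a class $\hat u(a)$ on $|D(M^S,M^I)|$. Its restriction to the end $1$ is a class
$$u(a)\in H^{nd}_{|M^I|}(|M^S|).$$
It inherits (N) and (V). For a single full partition, it is the Thom class of the diagonal.

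**Lemma 7.** *Let $a''=(S\to J)$ and $a'=(J\to I)$ be systems with the same diagram of sets $J$. Let $a=(S\to I)$ carry the sum of their weights, with orientations as in (W). Then $u(a)=u(a'')\cdot u(a')$.*

*Proof.* Pull $\hat u(a'')$ back along $|D(M^S,M^I)|\to|D(M^S,M^J)|$. The result is supported on $|D(M^J,M^I)|$, so we can multiply it by $\hat u(a')$. At the end $1$ this gives $u(a'')\cdot u(a')$.

At the end $0$, property (N) identifies it with the product in (W) for the sequences
$$0\to\mathbb R^{J_i}/\mathbb R\to\mathbb R^{S_i}/\mathbb R\to\mathbb R^{S_i}/\mathbb R^{J_i}\to0.$$
By (W) and uniqueness of the extension, the product is $\hat u(a)$. ∎

## 5. The compactified operations

### Construction

Let $b\in\mathrm{Sul}(\Sigma)$ be represented by $\Gamma$. Identify $Q$ with $k$ standard circles, based at their leaves. Let $S$ be the set of vertices on $Q$. Let $G$ be the graph formed by the ghost edges and all non-leaf vertices, with components $G_i$ for $i\in I$. Put
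$$S_i=G_i\cap Q,\qquad n_i=\dim H^1(G_i,S_i)=|S_i|-1+b_1(G_i).$$
This is a weighted partition $a_b$ of total weight $n$. It is unchanged by collapsing ghost edges, so it depends only on $b$. When circle edges shrink to zero, it changes by pushforward.

The connecting homomorphism
$$\delta:\mathbb R^S/\mathbb R^I\hookrightarrow H^1(G,S)=H^1(\Gamma,Q)\tag{6}$$
is an isomorphism when $a_b$ is full, and then orients the linearization.

Subdivide $B=\mathrm{Sul}(\Sigma)$ into a simplicial complex with face poset $P$. We obtain a system $a$ on $P$, together with position maps $\sigma\times S_\sigma\to Q$ compatible with faces. Put $X=LM^k$, and consider the closed set
$$Z=\{(b,\gamma)\in B\times X:\ \gamma\text{ is constant on each block }S_i\text{ of }a_b\}.$$

Let $\tilde B=\operatorname{hocolim}_{\sigma\in P}\sigma$. Evaluating loops at the vertices gives a map
$$\mathrm{ev}:\tilde B\times X\to|M^S|.$$
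The preimage of $|M^I|$ is the preimage of $Z$. The fibre of $\tilde B\to B$ over $b$ is the nerve of the poset of simplices containing $b$, which has a least element. By Lemma 1, $\mathrm{ev}^*u(a)$ comes from a unique class
$$\Omega_\Sigma\in H_Z^{nd}(B\times X).$$

Suppose a map $B'\to B$ of triangulated compact polyhedra sends each open simplex into an open simplex. By (N), the pullback of $\Omega_\Sigma$ is obtained by the same construction from the pulled-back system. In particular, $\Omega_\Sigma$ is unchanged by further subdivision.

For $(b,\gamma)\in Z$, the map $\gamma$ descends to the graph $\bar Q_b$ obtained from $Q$ by collapsing each $S_i$ to a point. Each outgoing boundary cycle gives a loop in $\bar Q_b$. Start it at its leaf and traverse it at constant speed, in the direction of the circles. Composing with $\gamma$ defines
$$\mathrm{out}:Z\to LM^\ell.$$
This map is continuous. Indeed, a concatenation of paths with durations proportional to numbers $t_a\ge0$ depends continuously on the paths and the numbers, provided each path with $t_a=0$ is constant. If all $t_a$ vanish, the result is a constant loop.

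Define $\overline{\mathcal{ST}}_\Sigma$ to be $\operatorname{Op}(\Omega_\Sigma,\mathrm{out})$, composed with the Eilenberg–Zilber maps.

### Gluing: proof of Theorem B(2)

Let $\Sigma=\Sigma_2\circ\Sigma_1$, and let $b_1,b_2$ be diagrams with circle vertex sets $S^{(1)},S^{(2)}$. Let $L_j$ be the length of the $j$th output of $b_1$ in $\bar Q_{b_1}$.

Recall the gluing $\mu(b_2,b_1)$ (cf. [Ka, PR]). Map the $j$th input circle of $b_2$ onto the $j$th output of $b_1$ at constant speed. Attach the ghosts and outgoing leaves of $b_2$, in their given order, at the images of their attaching points. Then delete the leaves of the glued boundaries. When an image point lies on a ghost of $b_1$, the possible attachments differ by slides.

Fix a pair of closed cells and a weak order of the attaching points and old vertices along each output. On the resulting closed set, the glued graph is fixed and its circle lengths are polynomial. So $\mu$ is continuous and semialgebraic.

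We may therefore triangulate $\mathrm{Sul}(\Sigma_2)\times\mathrm{Sul}(\Sigma_1)$ so that this combinatorial pattern is constant on open simplices. We may also arrange that $\mu$ and the two projections send open simplices into open simplices.

Let $S\subset Q$ consist of $S^{(1)}$ and the new attaching points, and let $J$ be its image in $\bar Q_{b_1}$. The finite set $S$ varies continuously. Its points are thus continuous functions on each open simplex and extend to the closure, which defines the face maps. We obtain three systems:

* $a''=(S\to J)$, the pushforward of $a_{b_1}$ along $S^{(1)}\to S$;
* $a'=(J\to I)$, the pushforward of $a_{b_2}$ along $S^{(2)}\to J$;
* their composite $a=(S\to I)$.

The ghosts of the glued diagram are obtained by attaching those of $b_1$ and then those of $b_2$. Relative Euler characteristics add. Hence $a$ is the weighted partition of $\mu(b_2,b_1)$, together with singletons of weight zero where leaves were deleted. In particular, $a$ is a pushforward of $a_{\mu(b_2,b_1)}$.

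Where $a$ is full, (6) identifies the exact sequence of Lemma 7 with the cohomology sequence of the triple $(\Sigma,\Sigma_1,\partial_{\rm in}\Sigma)$. So the orientations agree up to one constant sign.

Let $Z_1$ be the support for $\Sigma_1$, and put $F=1\times\mathrm{out}_1$ on $\mathrm{Sul}(\Sigma_2)\times Z_1$. Evaluating the loops $\mathrm{out}_1(b_1,\gamma)$ on $S^{(2)}$ is the same as evaluating $\gamma$ on $J$ and pulling back along $S^{(2)}\to J$. Property (N) and Lemmas 1 and 7 now give
$$(\mu\times1)^*\Omega_\Sigma=\pm\,\Omega_{\Sigma_1}\cdot F^*\Omega_{\Sigma_2}.\tag{7}$$

On the support of (7), the maps $\mathrm{out}\circ(\mu\times1)$ and $\mathrm{out}_2\circ F$ concatenate the same paths. The first gives the $j$th input circle of $b_2$ length $L_j$, and the second gives it length $1$. The lengths $(1-z)L_j+z$ define a homotopy between them. It is continuous because an output of length zero is a constant loop. Equations (1) and (7) prove the gluing formula.

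For disjoint unions, apply Lemma 7 to
$$S^{(1)}\sqcup S^{(2)}\to I^{(1)}\sqcup S^{(2)}\to I^{(1)}\sqcup I^{(2)}.$$
It shows that the class is the cross product, up to sign. Relabelling is covered by (N), up to an overall reversal of orientations. For the cylinder we have $\Omega=1$, and its $0$-cell acts as the identity. ∎

### The coproduct: proof of Theorem B(3)

Let $\partial\subset\mathrm{Sul}(\Sigma)$ be the subcomplex where some output has length zero. Let $C\subset LM^\ell$ be the closed ANR of tuples containing a constant loop. Over $\partial$, the map $\mathrm{out}$ takes values in $C$.

Extend it first to a neighbourhood within $\partial\times X$, with values in $C$, and then to a neighbourhood of $Z$. Subdivision and cap products preserve subspaces, so the operation gives a chain map
$$C_*(\mathrm{Sul}(\Sigma),\partial)\otimes C_*(X)\to C_*(LM^\ell,C).$$

For the pair of pants with one input, let $b_t$ have one chord from $0$ to $t\in[0,1]$, with both outgoing leaves on the chord. This path is a relative $1$-cycle. The two ends of the chord give a morphism from its system to the constant full system with one block of two points.

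By (N), the pullback of $\Omega$ is therefore the pullback of the Thom class of $M\subset M\times M$ under $(t,\gamma)\mapsto(\gamma(0),\gamma(t))$, up to sign. The output map cuts $\gamma$ at $0$ and $t$. This is the Thom class definition of the Goresky–Hingston coproduct [GH, HW], precomposed with $C_*(LM)\to C_*(LM,M)$. ∎

## 6. Comparison with the operations of [DPR]

We recall the construction of [DPR, §§4–7]. Over a cell $K$ of $\mathcal{SD}^u$, one takes a neighbourhood $N_K$ of the diagonal $M^{\mathcal T}\subset M^{\mathcal L}$. The spaces $K\times N_K$ are glued into a space $\mathcal N$. At a pruning, the gluing map gives the new leaf the value interpolated by the straightening map.

The Thom classes of the diagonals patch to a unique class on $\mathcal N$. Evaluating loops and interpolating over the trees pulls it back to the *diffuse intersection class*. The map $\mathcal{ST}$ caps with this class and restricts the interpolated maps to the outputs.

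We use only that the interpolation is smooth in the points of $M$, is compatible with faces, and has the barycentric formula as its derivative along the diagonal.

*Remark.* The interpolation in [DPR] uses Riemannian centres of mass, which need not be exactly associative on a curved manifold. To have the face compatibilities hold strictly, one can embed $M$ in Euclidean space and interpolate affinely in a tubular neighbourhood $\hat M\to M$. The diagonal is then replaced by its preimage in $\hat M^{\mathcal L}$. Interpolation preserves this preimage because the normal discs are convex. The proof below applies unchanged.

*Proof of Theorem B(1).* Apply $D(-,-)$ to the pairs $(N_K,M^{\mathcal T})$ and their gluing maps. This gives a family $\widehat{\mathcal N}$ over $\mathcal{SD}^u$. The cohomology of each fibre, with support in the diagonal, vanishes below degree $nd$. In degree $nd$ it is generated by the Thom class.

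The gluing maps induce (4) on normal spaces, and so preserve the orientations given by (3). The skeletal spectral sequence gives a unique class $\hat\omega$ on $\widehat{\mathcal N}$ which restricts to these Thom classes. Its restriction $\omega$ to the end $1$ is supported on the diagonals. By uniqueness, it becomes the class of [DPR] when the support is enlarged to their small neighbourhoods. This holds up to one sign, since $\mathcal{SD}^u$ is connected.

Triangulate $\mathcal{SD}^u$ so that $q$ sends open simplices into open simplices, and let $a$ be the pulled-back system. Over a simplex $\sigma$, the evaluation of [DPR] depends only on $b$ and $\gamma|_{S_\sigma}$. So it is given by compatible maps
$$\sigma\times O_\sigma\to\mathcal N,$$
where $O_\sigma\subset M^{S_\sigma}$ consists of the tuples whose blocks have diameter less than a fixed small number. The preimage of the diagonal is $\sigma\times M^{I_\sigma}$, by induction along the attaching order of the trees. Deforming to the normal cone gives
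$$\operatorname{hocolim}_\sigma\big(\sigma\times D(O_\sigma,M^{I_\sigma})\big)\longrightarrow\widehat{\mathcal N}.\tag{8}$$

We claim that (8) pulls $\hat\omega$ back to the pullback of $\hat u(a)$. It suffices to check this at the end $0$.

There, the map extends $x\in\mathbb R^S$ tree by tree to a function $f$ on $G$, records the values $y\in\mathbb R^{\mathcal L}$, and tensors with $TM$. By (3), $\theta_b(y)$ is the class of the coboundary of $f$ in $H^1(G,S)$. This class is $\delta x$. So at the end $0$, the map (8) is $(\theta_b^{-1}\delta)\otimes1_{TM}$.

Let $\tilde A$ be the full system with blocks $H^1(G_i,S_i)$. By (T), the pullback of $\hat\omega$ along the bundle isomorphisms $\theta_b^{-1}\otimes1$ is $u(\tilde A)$. The map $\delta$ is a morphism from the linearization of $a$ to $\tilde A$. So (N) proves the claim.

Restrict to the end $1$ and apply Lemma 1. This shows that the diffuse intersection class is obtained from $\pm(q\times1)^*\Omega_\Sigma$ by enlarging the support.

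Finally, on $(q\times1)^{-1}Z$ the interpolation is constant on every ghost. The output loops of [DPR] are therefore ours, with pauses along the ghost edges. Shrinking the pauses gives a homotopy to $\mathrm{out}\circ(q\times1)$. Their output map on a neighbourhood is one of the extensions allowed in §2. Hence
$$\mathcal{ST}\simeq\pm\operatorname{Op}\big((q\times1)^*\Omega_\Sigma,\ \mathrm{out}\circ(q\times1)\big)\simeq\pm\overline{\mathcal{ST}}_\Sigma\circ(q_*\otimes1).\qquad∎$$

*Proof of Corollary C.* A diagram with circle vertex set $S$ lies in a cell of dimension $|S|-k$. Its defects $r_i$ satisfy
$$2g+k+\ell-2=n=\sum_i(|S_i|-1+r_i).$$
If all $r_i\le1$, then $n\le|S|$, so the cell has dimension at least $2g+\ell-2$. If all $r_i=0$, then $n\le|S|-1$, so it has dimension at least $2g+\ell-1$.

In the stated ranges, (V) therefore shows that $\Omega_\Sigma$ vanishes over the $j$-skeleton. This skeleton carries all of $H_j(\mathrm{Sul}(\Sigma))$, which proves the first statement. The second follows from Theorems A and B(1), since the rational operations of [DPR] vanish if their real extensions do. ∎
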